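\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\bH}{\mathbb H}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ffl}{F_{\mathrm{flat}}}
\newcommand{\hO}{\widehat\Omega}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Morrow's case of the deformational Hodge conjecture via the classical Hochschild--Kostant--Rosenberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be proper and smooth over $K[[t]]$, with $K$ algebraic over $\Q$. Morrow determined, in terms of the Hodge filtration, which $K_0$-classes of the special fibre lift compatibly to all its thickenings. We give a short proof which needs no pro Hochschild--Kostant--Rosenberg theorem. The classical theorem for a polynomial ring $R[t]$ is a direct sum of quasi-isomorphisms, one for each weight in $t$, and it suffices to take their product instead.

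\begin{center}{\bf Résumé}\end{center}
Nous redémontrons le critère de Morrow pour le relèvement formel des classes de $K$-théorie, en n'utilisant du théorème de Hochschild--Kostant--Rosenberg que sa forme classique.
\end{abstract}

\section*{Version française abrégée}
Soit $X$ propre et lisse sur $K[[t]]$, avec $K$ algébrique sur $\Q$, et soit $Y_r$ sa réduction modulo $t^r$. D'après Morrow, une classe de $K_0(Y_1)$ provient de $\varprojlim_rK_0(Y_r)$ exactement lorsque le prolongement horizontal de son caractère de Chern reste dans la filtration de Hodge. Notre preuve passe à la limite sur $r$ avant de prendre l'homologie. Localement, $Y_r$ est le spectre de $R[t]/t^r$, avec $R$ lisse sur $K$. La limite des complexes de Hochschild de ces anneaux est le produit des composantes homogènes de celui de $R[t]$ ; le théorème classique la calcule donc. Le théorème de Goodwillie et la descente de Zariski donnent alors le carré homotopiquement cartésien \eqref{main}, d'où le critère.

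\section{Introduction and statement of the theorem}
Grothendieck's variational Hodge conjecture predicts that an algebraic class on one fibre of a smooth family stays algebraic as long as it stays Hodge. Following S.~Bloch, H.~Esnault, and M.~Kerz \cite{BEKp}, one separates the problem of lifting a class to all infinitesimal thickenings from that of algebraizing the lift. M.~Morrow \cite{M} solved the first problem over $K[[t]]$, for $K$ algebraic over $\Q$, by means of his pro Hochschild--Kostant--Rosenberg (HKR) theorem. This note shows that the classical HKR theorem is enough.

Throughout, $K$ is algebraic over $\Q$ and $X$ is a proper, smooth scheme over $A=K[[t]]$. Put $A_r=A/t^r$, $Y_r=X\otimes_AA_r$, and $Y=Y_1$. Restriction to $Y$ identifies the kernel of the Gauss--Manin connection $\nabla$ on $H^n_\dR(X/A)$ with $H^n_\dR(Y/K)$ \cite[Prop.~8.9]{Katz}. Let $\Ffl^pH^n_\dR(Y/K)$ be the subspace corresponding to $\ker\nabla\cap F^pH^n_\dR(X/A)$, where $F$ is the Hodge filtration.

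\begin{theorem}[{Morrow \cite[Thm.~1.1]{M}}]\label{thm}
For $z\in K_0(Y)$, these two conditions are equivalent:
\begin{enumerate}
\item $z$ is in the image of $\varprojlim_rK_0(Y_r)\to K_0(Y)$.
\item $ch_p(z)\in\Ffl^pH^{2p}_\dR(Y/K)$ for $0\le p\le\dim Y$, where $ch$ is the de Rham Chern character.
\end{enumerate}
\end{theorem}

We will read this off from a homotopy cartesian square
\begin{equation}\label{main}
\begin{CD}
\holim_r\KK(Y_r)@>>>\KK(Y)\\
@VVV@VV{ch}V\\
\prod_{p\in\Z}R\Gamma(Y,\hO_{X/K}^{\ge p})[2p]@>>>\prod_{p\in\Z}R\Gamma(Y,\Omega_{Y/K}^{\ge p})[2p].
\end{CD}
\end{equation}
Here $\KK$ is the non-connective $K$-theory spectrum, $\hO^\bullet_{X/K}:=\varprojlim_r\Omega^\bullet_{Y_r/K}$, and complexes are regarded as spectra.

The proof in \cite{M} first computes the negative cyclic homology groups of the $Y_r$ as pro abelian groups. This rests on the pro HKR theorem of \cite{Mpro}, hence on Artin--Rees theorems for Tor and Hochschild homology and on N\'eron--Popescu desingularisation. A Mittag-Leffler argument then passes to the limit. Bloch, Esnault, and Kerz obtain the projective case with rational coefficients \cite[Rem.~1.3]{BEK}; they use the same pro HKR theorem, together with Milnor $K$-theory and motivic cohomology.

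We instead take the limit over $r$ first, on chain complexes and over an affine open, where the deformation is trivial. There the limit merely turns a direct sum into a product. This removes the pro HKR theorem, the Artin--Rees theorems, N\'eron--Popescu desingularisation, and the Mittag-Leffler argument. The substantial results we quote are Goodwillie's theorem, Zariski descent for $K$-theory, the classical HKR theorem, the comparison of Chern characters, formal functions, and Hodge degeneration. The proof in \cite{M} needs each of these too.

The individual steps have precedents. Local triviality is used in \cite[Lem.~2.4 and \S6]{BEK}. Homotopy limits of $K$-theory spectra are used for the $p$-adic problem in \cite{BEKp,AMMN}, and \eqref{main} is analogous to the square behind \cite[Thm.~D]{AMMN}. Studying the tower $R[t]/t^r$ weight by weight is familiar from the theory of curves on $K$-theory \cite{H,BS,McC}. Finally, Lemma \ref{key} is a limit form of a known case of the pro HKR theorem, which Corti\~nas, Haesemeyer, and Weibel \cite[Lem.~3.3]{CHW} derive from the K\"unneth formula and explicit generators for the Hochschild homology of truncated polynomial rings. Our point is that the limit form needs no such calculation, and that it suffices for Theorem \ref{thm}.

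\section{The Hochschild--Kostant--Rosenberg theorem, weight by weight}\label{local}
In this section rings are commutative $\Q$-algebras, and tensor products and differentials are taken over $\Q$.

A mixed complex $(M,b,B)$ has a negative cyclic complex $M^-$, with $M^-_n=\prod_{i\ge0}M_{n+2i}$ and differential $b+B$. The functor $M\mapsto M^-$ visibly preserves surjections and inverse limits. It also sends quasi-isomorphisms of mixed complexes, that is, maps which are bijective on $b$-homology, to quasi-isomorphisms \cite[\S2]{CHSW}.

A ring $S$ has two mixed complexes: the Hochschild complex $(C(S),b,B)$, with $C_n(S)=S^{\otimes(n+1)}$, and $(\Omega^\bullet_S,0,d)$. The formula
\[e(s_0\otimes\cdots\otimes s_n)=\tfrac1{n!}\,s_0\,ds_1\wedge\cdots\wedge ds_n\]
defines a natural map from the first to the second \cite[9.8.12]{Wbook}, and so a natural map
\[e:HN(S):=C(S)^-\longrightarrow D(S):=(\Omega_S^\bullet)^-=\prod_{p\in\Z}\Omega_S^{\ge p}[2p].\]
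The classical HKR theorem \cite[Thm.~3.4.4 and Prop.~1.3.16]{Loday} says that $e:C(S)\to\Omega_S^\bullet$ is a quasi-isomorphism of mixed complexes if $S$ is smooth over $\Q$. The same follows if $S$ is smooth over $K$. Indeed, $S$ is then a filtered colimit of smooth algebras over number fields, these are smooth over $\Q$, and both sides commute with filtered colimits.

\begin{lemma}\label{key}
Let $R$ be a smooth $K$-algebra and $R_r=R[t]/t^r$. Then $e:\varprojlim_rHN(R_r)\to\varprojlim_rD(R_r)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Give $R$ weight $0$, and give $t$ and $dt$ weight $1$. This grades $C(R[t])$ and $\Omega^\bullet_{R[t]}$ by total weight $w\ge0$, compatibly with $b$, $B$, $d$, and $e$. Since $R[t]$ is smooth over $K$, the HKR theorem shows that each direct summand
\[e_w:C(R[t])_w\longrightarrow(\Omega^\bullet_{R[t]})_w\]
of $e$ is a quasi-isomorphism.

The kernel of $C_n(R[t])\to C_n(R_r)$ is spanned by the tensors $a_0t^{i_0}\otimes\cdots\otimes a_nt^{i_n}$, with all $a_j\in R$ and some $i_j\ge r$. So it lies in weights $\ge r$ and contains everything of weight $\ge(n+1)r$. The kernel of $\Omega^\bullet_{R[t]}\to\Omega^\bullet_{R_r}$ is the ideal generated by $t^r$ and $t^{r-1}dt$, which is the part of weight $\ge r$. Both maps are onto, so for each $n$
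\[\varprojlim_rC_n(R_r)=\prod_wC_n(R[t])_w,\qquad\varprojlim_r\Omega^n_{R_r}=\prod_w(\Omega^n_{R[t]})_w.\]
Thus the map of mixed complexes $\varprojlim_rC(R_r)\to\varprojlim_r\Omega^\bullet_{R_r}$ is $\prod_we_w$. It is a quasi-isomorphism because products are exact. Now apply $M\mapsto M^-$.
\end{proof}

Goodwillie's theorem \cite{G} says that the natural Chern character $\KK(S)\to HN(S)$ induces an equivalence between the homotopy fibres of $\KK(S)\to\KK(S/I)$ and $HN(S)\to HN(S/I)$, for every nilpotent ideal $I$ of a $\Q$-algebra $S$. (See \cite[Thm.~1.1]{AMMN} for this integral formulation and \cite[\S4]{CHSW} for the non-connective version.) Composing the Chern character with $e$ gives a natural map $ch:\KK(S)\to D(S)$.

\begin{corollary}\label{affine}
With $R$ and $R_r$ as in the lemma, the following square is homotopy cartesian:
\[\begin{CD}
\holim_r\KK(R_r)@>>>\KK(R)\\
@V{ch}VV@VV{ch}V\\
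\varprojlim_rD(R_r)@>>>D(R).
\end{CD}\]
\end{corollary}
\begin{proof}
The towers $HN(R_r)$ and $D(R_r)$ have surjective transition maps, so their limits are homotopy limits. With $HN$ in place of $D$, the square is therefore the homotopy limit of Goodwillie's homotopy cartesian squares for the ideals $tR_r\subset R_r$. We may replace $HN$ by $D$ on the left by Lemma \ref{key}, and on the right by the HKR theorem.
\end{proof}

\section{Lifting classes to the thickenings: proof of Theorem \ref{thm}}
Since $K$ is algebraic over $\Q$, differentials over $K$ and over $\Q$ coincide. Let $U=\operatorname{Spec}R$ be an affine open of $Y$, and let $U_r$ be the corresponding open of $Y_r$, which is again affine. As $R$ is smooth over $K$, its identity map lifts successively to compatible $K$-algebra maps $R\to\mathcal O(U_r)$. The resulting maps of $A_r$-algebras
\begin{equation}\label{triv}
R[t]/t^r\longrightarrow\mathcal O(U_r)
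\end{equation}
are bijective on the graded pieces of the $t$-adic filtrations, by flatness of $U_r$ over $A_r$. Hence they form an isomorphism of towers.

Put $\hO^\bullet_{X/A}:=\varprojlim_r\Omega^\bullet_{Y_r/A_r}$. By \eqref{triv},
\[\hO^n_{X/A}(U)\cong\Omega^n_R[[t]],\qquad\hO^n_{X/K}(U)\cong\Omega^n_R[[t]]\oplus dt\wedge\Omega_R^{n-1}[[t]].\]
So these sheaves are vector bundles on the formal completion of $X$, and have no higher cohomology on affine opens. Moreover, for each $p\in\Z$ there is an exact sequence
\begin{equation}\label{GM}
0\longrightarrow\hO_{X/A}^{\ge p-1}[-1]\xrightarrow{\ dt\wedge\ }\hO_{X/K}^{\ge p}\longrightarrow\hO_{X/A}^{\ge p}\longrightarrow0.
\end{equation}
The cohomology of a coherent sheaf on the proper $A$-scheme $X$ is unchanged by $t$-adic completion \cite[Thm.~4.1.5]{EGA}, and the Hodge-to-de-Rham spectral sequence of a proper, smooth morphism of $\Q$-schemes degenerates at $E_1$ \cite[Thm.~5.5]{Deligne}. Therefore
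\[\bH^n(Y,\hO^{\ge p}_{X/A})=F^pH^n_\dR(X/A),\qquad\bH^n(Y,\Omega^{\ge p}_{Y/K})=F^pH^n_\dR(Y/K).\]
For $p=0$, the boundary map of \eqref{GM} is by definition the connection $\nabla$, written in the basis $dt$. The next lemma is the counterpart of \cite[Lem.~3.1]{M}, whose idea goes back to Bloch \cite{Bloch}.

\begin{lemma}\label{flat}
The restriction map $\bH^n(Y,\hO_{X/K}^{\ge p})\to F^pH^n_\dR(Y/K)$ has image $\Ffl^pH^n_\dR(Y/K)$.
\end{lemma}
\begin{proof}
Sequence \eqref{GM} gives an exact sequence
\[\bH^n(Y,\hO_{X/K}^{\ge p})\longrightarrow F^pH^n_\dR(X/A)\longrightarrow F^{p-1}H^n_\dR(X/A).\]
Mapping \eqref{GM} into its instance for $p=0$ shows that the second arrow is the restriction of $\nabla$. So the first arrow has image $\ker\nabla\cap F^pH^n_\dR(X/A)$. The map in the statement is this first arrow followed by restriction to $Y$.
\end{proof}

It remains to glue the squares of Corollary \ref{affine}. The argument treats all $K$-groups at once.

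\begin{theorem}\label{global}
There is a natural homotopy cartesian square \eqref{main}. For every $n\ge0$, a class $z\in K_n(Y)$ lifts to $\varprojlim_rK_n(Y_r)$ if and only if $ch_p(z)\in\Ffl^pH_\dR^{2p-n}(Y/K)$ for all $p$.
\end{theorem}
\begin{proof}
Naturality of $ch$ gives a square
\[\begin{CD}
\holim_r\KK(U_r)@>>>\KK(U)\\
@VVV@VVV\\
\prod_p\hO_{X/K}^{\ge p}(U)[2p]@>>>\prod_p\Omega_{Y/K}^{\ge p}(U)[2p],
\end{CD}\]
functorially in the affine open $U\subseteq Y$. It is homotopy cartesian, because \eqref{triv} identifies it with the square of Corollary \ref{affine}. The trivialisation serves only to check this property, so we need no compatibility between the trivialisations for different $U$.

Choose a finite affine open cover $(V_i)$ of $Y$. For each non-empty set $\sigma$ of indices, $V_\sigma=\bigcap_{i\in\sigma}V_i$ is affine, since $Y$ is separated. The homotopy limit over $\sigma$ of the squares for $U=V_\sigma$ is again homotopy cartesian, and we claim that it is \eqref{main}. For the top row, Zariski descent \cite[Thm.~8.1]{TT} gives $\KK(Y_r)\simeq\holim_\sigma\KK((V_\sigma)_r)$, and homotopy limits commute with one another. In the bottom row we obtain products of \v Cech complexes. These compute $R\Gamma$, because the sheaves involved are acyclic on affine opens. The right vertical arrow is Goodwillie's Chern character of $Y$ followed by the HKR isomorphism, as in \cite{M}; it agrees with the usual de Rham Chern character by \cite[Thm.~1]{Wch}.

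The Mayer--Vietoris sequence of \eqref{main} now shows that $z$ lifts to $\pi_n\holim_r\KK(Y_r)$ if and only if every $ch_p(z)$ lifts to $\bH^{2p-n}(Y,\hO_{X/K}^{\ge p})$. By Lemma \ref{flat}, this means that $ch_p(z)\in\Ffl^pH_\dR^{2p-n}(Y/K)$ for all $p$. Finally,
\[\pi_n\holim_r\KK(Y_r)\longrightarrow\varprojlim_rK_n(Y_r)\]
is surjective, as it is for any tower of spectra by the Milnor sequence. So these two groups have the same image in $K_n(Y)$.
\end{proof}

Theorem \ref{thm} is the case $n=0$, since $H^{2p}_\dR(Y/K)$ vanishes unless $0\le p\le\dim Y$.

Two comments on the hypotheses are in order. First, $X$ need not be projective for Theorem \ref{thm} to be a statement about vector bundles. Being regular, Noetherian, and separated, $X$ has an ample family of line bundles, and hence so does $Y_r$. Thus $\pi_0\KK(Y_r)$ is the Grothendieck group of vector bundles \cite[2.1.2 and Cor.~3.9]{TT}. Second, the construction of \eqref{main} uses no finiteness of cohomology, and is valid for any smooth, separated $A$-scheme of finite type. Properness serves only to express its bottom row in terms of $\nabla$ and the Hodge filtration.

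\end{document}
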